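# A short proof of the convergence theorems for the stochastic Gauss–Newton algorithm in semi-discrete optimal transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bercu, Bigot, Gadat and Siviero stated four main theorems on a stochastic Gauss–Newton algorithm for entropic optimal transport: consistency, almost sure rates, asymptotic normality and mean-square rates. We give one short, self-contained proof of all four. A bound on the last time the algorithm is far from its limit gives both consistency and the mean-square rates, in a larger range of parameters. One scalar inequality then gives both the almost sure rate and the central limit theorem. The original statements need three corrections, and we show by counterexamples that they are false without them.

## 1. Setting and results

### 1.1 The algorithm

Let $\mu$ be a probability measure, let $\nu=\sum_{j=1}^J\nu_j\delta_{y_j}$ be a probability measure with $J\ge2$ and all $\nu_j>0$, and let $\varepsilon>0$. Write $c_j(x)$ for the cost of moving $x$ to $y_j$, and assume $c_j\in L^1(\mu)$. With $X\sim\mu$, put

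$$h(x,v)=\varepsilon+\varepsilon\log\sum_j\nu_je^{(v_j-c_j(x))/\varepsilon}-\sum_j\nu_jv_j,\qquad g=\nabla_vh,$$

$$H(v)=\mathbb E\,h(X,v),\qquad G(v)=\mathbb E\,[g(X,v)g(X,v)^T].$$

Let $P$ be the orthogonal projection onto $\mathcal V=\mathbf 1^\perp\subset\mathbb R^J$. As in [1], assume that $H$ has a minimizer $v^*\in\mathcal V$ and that $G_*=G(v^*)$ is positive definite on $\mathcal V$. The regularized transport cost is $W=-H(v^*)$.

Operators on $\mathcal V$ are inverted on $\mathcal V$ and extended by zero on $\mathbf 1$. Define

$$\Gamma=G_*^{-1/2}\,\nabla^2H(v^*)\,G_*^{-1/2},\qquad \rho=\lambda_{\min}(\Gamma|_{\mathcal V}),\qquad \sigma^2=\operatorname{Var}h(X,v^*).$$

Since $|h(x,v^*)|\le C+\max_j|c_j(x)|$, we have $\sigma<\infty$ whenever all $c_j\in L^2(\mu)$.

Let $X_1,X_2,\dots$ be i.i.d. with law $\mu$, independent of $V_0\in\mathcal V$. With $g_{n+1}=g(X_{n+1},V_n)$, the algorithm is

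$$V_{n+1}=P\bigl(V_n-n^\alpha S_n^{-1}g_{n+1}\bigr),\qquad S_n=D_n+\sum_{k=1}^ng_kg_k^T,\qquad W_n=-\frac1n\sum_{k=1}^nh(X_k,V_{k-1}).$$

Here $D_n=I+\gamma\sum_{k=1}^n(1+\lfloor k/J\rfloor)^{-\beta}Z_kZ_k^T$, where $\gamma>0$ and $Z_k$ is $\sqrt{\nu_j}$ times the $j$-th basis vector, $j\equiv k \pmod J$. Thus $D_n$ is deterministic and diagonal, with diagonal entries of exact order $n^{1-\beta}$.

### 1.2 The theorem

**Theorem.** *Let $\alpha\ge0$, $\beta>0$ and $\alpha+2\beta<1$.*

**(a)** *Almost surely, $V_n\to v^*$, $S_n/n\to G_*$ and $W_n\to W$.*

**(b)** *If $\alpha>0$ and $\mathbb E|V_0|^{1+1/\alpha}<\infty$, there is a constant $C$ such that, for all $n\ge1$,*

$$\mathbb E|V_n-v^*|^2\le Cn^{\alpha-1},\qquad \mathbb E\|S_n/n-G_*\|^2\le Cn^{-2\beta},$$

$$|\mathbb EW_n-W|\le Cn^{\alpha-1},\qquad \mathbb E|W_n-W|\le\sigma n^{-1/2}+Cn^{\alpha-1}.$$

**(c)** *If $\alpha=0$ and $\rho>1/2$, then almost surely*

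$$|V_n-v^*|^2=O\Bigl(\frac{\log\log n}n\Bigr),\qquad \|S_n/n-G_*\|+\|nPS_n^{-1}P-G_*^{-1}\|=O(n^{-\beta}).$$

*Moreover,*

$$\sqrt n\,(V_n-v^*)\Rightarrow\mathcal N\bigl(0,\;G_*^{-1/2}(2\Gamma-P)^{-1}G_*^{-1/2}\bigr),$$

*and, if $\sigma<\infty$, then $\sqrt n\,(W_n-W)\Rightarrow\mathcal N(0,\sigma^2)$.*

We use the operator norm. The Frobenius norm changes only the constants.

### 1.3 Previous results

The theorem is due in substance to Bercu, Bigot, Gadat and Siviero [1]. Their statements, numbered as in the arXiv version, compare with ours as follows.

| Result | In [1] | Here |
|---|---|---|
| Consistency (Thm 3.1, Cor. 3.1) | $\alpha+\beta<1/2$; $c_j\in L^2$ for $W_n$ | $\alpha+2\beta<1$; $c_j\in L^1$ |
| Almost sure rate (Thm 3.2) | $(\log n)/n$ | $(\log\log n)/n$ |
| Normality (Thm 3.3) | $c_j\in L^4$ for $W_n$ | $c_j\in L^2$ |
| Mean-square rates (Thm 3.4) | $\alpha+2\beta<1/2$ | $\alpha+2\beta<1$ |

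Our statement also makes three corrections, justified in Section 6.

1. **The condition on $\rho$.** The proofs of Theorems 3.2 and 3.3 of [1] use $\rho\ge1$. This is deduced in [1, Prop. 3.1] from $\varepsilon(\max\nu-\min\nu)\le\min\nu$. The deduction is false, and so are both theorems under that condition alone. We assume $\rho>1/2$, which is weaker than the property actually used.
2. **The initial value.** Theorem 3.4 of [1] is stated for $V_0\in L^2$, and is false in that generality. Its proof needs an exponential moment. Our exponent $1+1/\alpha$ cannot be lowered.
3. **The inverse matrix.** Theorem 3.2 of [1] omits the projections around $S_n^{-1}$.

The first error comes from the bound $\nabla^2H(v^*)\succeq(\min\nu/\varepsilon)P$ of [2, Lemma A.1]. Genans et al. [7, proof of Lemma 5] mention an erratum to that lemma. I have not seen it, and I claim no priority for noticing this error.

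I know of no later proof of all four theorems, but general results cover parts of them.

- Boyer and Godichon-Baggioni [3] and Godichon-Baggioni and Werge [4] prove consistency for square-summable gains. Their rates for step $1/n$ assume that the preconditioner tends to the inverse Hessian, which is not the case here in general.
- Leluc and Portier [5] prove a central limit theorem that needs no rate for the preconditioner. This is the simplest earlier route I know to the normality of $V_n$. That theorem assumes consistency and gives no almost sure or mean-square rate.
- Godichon-Baggioni and Tarrago [6] prove mean-square bounds under global quasi-strong convexity. This fails here, because $\nabla H$ is bounded.

### 1.4 What is new

The main simplification is that **the proof of consistency also gives the mean-square rates**.

In [1], consistency comes from the Robbins–Siegmund theorem, and the mean-square rates need a separate argument. It uses generalized self-concordance, a Kurdyka–Łojasiewicz inequality in transformed coordinates, and an exponential Lyapunov function. It obtains a suboptimal rate for $V_n$, then a rate for $S_n$, and then the final rate for $V_n$. Here the lemma of Section 3 and one scalar recursion replace all of this.

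For $\alpha=0$, inequality (12) replaces the matrix products, Abel transform and Cesàro induction of [1], as well as its separate remainder estimate for the central limit theorem. Identity (9) replaces the arguments on $W_n$ imported from [2]. No result of [1]–[7] is used.

The ingredients have classical sources. Moments of last exit times are the "quick convergence" of Strassen and Lai [8]. Exponential martingale bounds are a standard way to treat gains that are not square-summable [9, 10]. The scalar recursion is Chung's [11]. Comparison with a linear recursion goes back at least to Fabian [12] and is also the method of [5].

## 2. Preliminaries

The letters $c,C$ denote positive deterministic constants, independent of $n$, which may change from line to line. Put $\mathcal F_n=\sigma(V_0,X_1,\dots,X_n)$ and

$$f=H-H(v^*),\qquad f_n=f(V_n),\qquad e_n=V_n-v^*,\qquad a_n=n^{\alpha-1},\qquad\kappa=1-\alpha-2\beta>0.$$

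### Martingale tools

**(M1)** Let $M$ be a real martingale with $M_0=0$ and $|M_k-M_{k-1}|\le s_k$, where the $s_k$ are deterministic. Put $\Sigma_n=\sum_{k\le n}s_k^2$. For $x,y,t>0$,

$$\mathbb P(\exists n:\ M_n\ge x+y\Sigma_n)\le e^{-2xy},\qquad \mathbb P\bigl(\max_{k\le n}|M_k|\ge t\bigr)\le2e^{-t^2/(2\Sigma_n)}.$$

The first bound is Ville's maximal inequality for Hoeffding's supermartingale $\exp(2yM_n-2y^2\Sigma_n)$. The second, Azuma's inequality, follows with $x=t/2$ and $y=t/(2\Sigma_n)$. We apply it to matrices entry by entry.

**(M2)** For each $n$, let $(x_{n,k})_{k\le n}$ be vector martingale differences for $(\mathcal F_k)$, bounded by a constant that tends to $0$ as $n\to\infty$. If $\sum_k\mathbb E[x_{n,k}x_{n,k}^T\mid\mathcal F_{k-1}]$ tends in probability to a constant matrix $\Sigma$, then $\sum_kx_{n,k}\Rightarrow\mathcal N(0,\Sigma)$ [13, Cor. 3.1, with the Cramér–Wold device].

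**(M3)** A square-integrable martingale converges almost surely on the event where the conditional variances of its increments are summable [13, Ch. 2].

### The objective

We have $g=\pi-\nu\in\mathcal V$, where $\pi$ is the probability vector proportional to $(\nu_je^{(v_j-c_j(x))/\varepsilon})_j$. Also $u^T\nabla_v^2h\,u=\varepsilon^{-1}\operatorname{Var}_\pi(u)$, which lies in $(0,|u|^2/\varepsilon]$ for $u\in\mathcal V\setminus\{0\}$. Hence $|g|\le2$, the maps $g(x,\cdot)$ and $G$ are Lipschitz, and $\nabla^2H$ is bounded, continuous and positive definite on $\mathcal V$.

For $v\in\mathcal V$ and $r=|v-v^*|$, it follows that

$$c\min(r,r^2)\le f(v)\le C\min(r,r^2),\qquad|\nabla f(v)|^2\ge c\min(f(v),1).\tag{1}$$

Indeed, the upper bound holds because the gradient and Hessian are bounded. The lower bound holds for $r\le1$ by Taylor's formula and compactness, and extends to $r>1$ by convexity along rays. Convexity also gives $|\nabla f(v)|\ge f(v)/r\ge c\min(1,r)$, which implies the last inequality.

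### The preconditioner

For $n\ge1$, let $A_n=nPS_n^{-1}P$, viewed as an operator on $\mathcal V$. Since $cn^{1-\beta}I\preceq S_n\preceq CnI$,

$$V_{n+1}=V_n-a_nA_ng_{n+1},\qquad cI\preceq A_n\preceq Cn^\beta I.\tag{2}$$

In particular, the steps are bounded by $Cb_n$, where $b_n=n^\beta a_n\to0$. Note that $b_n^2=n^{-\kappa}a_n$. The initial step satisfies $|V_1-V_0|\le2$.

Put $\widehat G_n=\frac1n\sum_{k\le n}g_kg_k^T$ and $\Delta_n=\|\widehat G_n-G_*\|+\|D_n\|/n$. The Schur complement formula gives

$$u^TA_n^{-1}u=\min_{t\in\mathbb R}\,(u+t\mathbf 1)^T(S_n/n)(u+t\mathbf 1),\qquad u\in\mathcal V.$$

Since $\widehat G_n\mathbf 1=0$, we get $0\preceq A_n^{-1}-\widehat G_n\preceq(\|D_n\|/n)I$ on $\mathcal V$. Therefore

$$\|S_n/n-G_*\|\le\Delta_n,\qquad\|A_n^{-1}-G_*\|\le\Delta_n.\tag{3}$$

The martingale $Q_n=\sum_{k=1}^n(g_kg_k^T-G(V_{k-1}))$ has bounded increments. As $G$ is bounded and Lipschitz,

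$$\Delta_n\le\frac{\|Q_n\|}n+\frac Cn\sum_{k=0}^{n-1}\min(|e_k|,1)+Cn^{-\beta}.\tag{4}$$

### One step of the algorithm

Let $\xi_{n+1}=g_{n+1}-\nabla f(V_n)$ and $d_{n+1}=-a_n\langle\nabla f(V_n),A_n\xi_{n+1}\rangle$. Both are martingale differences, with $|\xi_{n+1}|\le4$ and $|d_{n+1}|\le Cb_n$. Taylor's formula, (1) and (2) give

$$f_{n+1}\le f_n-ca_n\min(f_n,1)+Ca_n^2\|A_n\|^2+d_{n+1}.\tag{5}$$

## 3. The settling time, and proof of (a)

**Lemma.** *For every $\delta>0$ there are almost surely finite random variables $N,\tau\ge1$, with $N$ having moments of all orders, such that*

$$f_n+\Delta_n\le\delta\quad\text{for all }n\ge\tau,\qquad\qquad\tau^\alpha+\sup_n|e_n|\le C_\delta\,(N+|e_0|).$$

The idea is that, after time $N$, the noise cancels at most half of the drift on any time interval, up to an error $\delta$. Neither $N$ nor $\tau$ needs to be a stopping time.

*Proof.* It suffices to take $\delta\le1$ and prove the first bound with $C\sqrt\delta$ in place of $\delta$, where $C$ does not depend on $\delta$.

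We have $a_n^2\|A_n\|^2\le Cn^{-\kappa}a_n$, and the steps tend to zero uniformly. So by (5) there are deterministic $\eta>0$ and $n_0$, depending on $\delta$, such that for $n\ge n_0$ we have $n^{-\beta}\le\delta$, $f_{n+1}\le f_n+\delta$, and

$$f_n>\delta\quad\Longrightarrow\quad f_{n+1}\le f_n-2\eta a_n+d_{n+1}.\tag{6}$$

Call an integer $k\ge1$ *bad* if $\|Q_k\|>\delta k$, or if

$$\sum_{j=k}^{n-1}d_{j+1}>\delta+\eta\sum_{j=k}^{n-1}a_j\quad\text{for some }n>k.$$

Since $a_j\ge k^\kappa b_j^2$ for $j\ge k$, (M1) gives

$$\mathbb P(k\text{ is bad})\le Ce^{-c\delta^2k}+e^{-c\delta\eta k^\kappa}.$$

Let $N$ be the least integer $\ge n_0$ that exceeds every bad integer. By the union bound, $N$ has moments of all orders. The rest of the proof is deterministic.

Given $n\ge N$, take the least $k\in[N,n]$ such that $f_j>\delta$ for all $k\le j<n$. Summing (6), and using that $k$ is not bad, gives

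$$f_n\le f_k+\delta-\eta\sum_{j=k}^{n-1}a_j.$$

If $k>N$, then $f_{k-1}\le\delta$, so $f_k\le2\delta$. Hence

$$f_n\le\max\Bigl\{3\delta,\ f_N+\delta-\eta\sum_{j=N}^{n-1}a_j\Bigr\}\qquad(n\ge N).\tag{7}$$

Put $K=N+|e_0|$. The steps are bounded, so $f_n\le CK$ for $n\le N$. By (7) this holds for all $n$, and (1) gives $\sup_n|e_n|\le CK$.

Let $m$ be the first integer with $\sum_{j=1}^{m-1}a_j\ge LK$, where $L\ge1$ is a large constant depending on $\delta$. It is finite because $\sum a_j=\infty$. Since $a_j\le1$, we have $m\ge N$ and $\sum_{j<N}a_j\le K$. So for $L$ large enough, (7) gives $f_n\le3\delta$ for all $n\ge m$. Also

$$m^\alpha=ma_m\le\sum_{j=1}^ma_j\le LK+2.$$

Take $\tau=m/\delta$. For $n\ge\tau$, (4) and (1) give

$$\Delta_n\le\delta+C\bigl(m/n+\sqrt\delta\bigr)+C\delta\le C\sqrt\delta.\qquad\square$$

**Proof of (a).** By the lemma, $f_n\to0$ and $\Delta_n\to0$ almost surely. By (1) and (3),

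$$V_n\to v^*,\qquad S_n/n\to G_*,\qquad A_n\to G_*^{-1}.$$

Finally, $|h(X_k,V_{k-1})-h(X_k,v^*)|\le2|e_{k-1}|\to0$. So $W_n\to W$ by the strong law for the i.i.d. variables $h(X_k,v^*)$. $\square$

## 4. Proof of (b)

Apply the lemma with $\delta=\min\{1,\lambda_{\min}(G_*|_{\mathcal V})/2\}$, and put $K=N+|e_0|\ge1$. On $\{n\ge\tau\}$, (1) and (3) give

$$f_n\le1,\qquad|e_n|^2\le Cf_n,\qquad\|A_n\|\le C.$$

On the complement, we use $\mathbf 1_{\{n<\tau\}}\le(\tau/n)^{1-\alpha}\le Ca_nK^{1/\alpha-1}$ to get

$$\mathbb E\bigl[1+f_n+|e_n|^2;\ n<\tau\bigr]\le C\,\mathbb E[K^2;\ n<\tau]\le Ca_n\,\mathbb EK^{1+1/\alpha}\le Ca_n.\tag{8}$$

Consequently,

$$\mathbb E\|A_n\|^2\le C+Cn^{2\beta}a_n\le C,\qquad\mathbb E\min(f_n,1)\ge\mathbb Ef_n-Ca_n.$$

Taking expectations in (5) now gives

$$\mathbb Ef_{n+1}\le(1-ca_n)\,\mathbb Ef_n+Ca_n^2.$$

Since $\alpha>0$, there is $n_1$ such that $ca_n\le1$ and $a_{n+1}\ge a_n(1-1/n)\ge a_n(1-ca_n/2)$ for $n\ge n_1$. Choose $B\ge2C/c$ such that $\mathbb Ef_n\le Ba_n$ for $n\le n_1$. The recursion propagates this bound to all $n$. Together with (8), it gives $\mathbb E|e_n|^2\le Ca_n$.

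Next, $\mathbb E\|Q_n\|^2\le Cn$. So (4) and Jensen's inequality give

$$\mathbb E\Delta_n^2\le C(n^{-1}+n^{\alpha-1}+n^{-2\beta})\le Cn^{-2\beta}.$$

By (3), this is the bound on $S_n/n$.

For the cost, put $\chi_k=h(X_k,V_{k-1})-h(X_k,v^*)-f_{k-1}$. These are martingale differences with $|\chi_k|\le4|e_{k-1}|$, and

$$W-W_n=\frac1n\sum_{k=1}^n\bigl(h(X_k,v^*)-H(v^*)\bigr)+\frac1n\sum_{k=1}^n\chi_k+\frac1n\sum_{k=0}^{n-1}f_k.\tag{9}$$

The first term is centred and has $L^2$ norm $\sigma/\sqrt n$. The second is centred and has $L^2$ norm at most $Cn^{\alpha/2-1}\le Ca_n$. The third is nonnegative and has mean at most $Ca_n$. Both bounds on $W_n$ follow. $\square$

## 5. Proof of (c)

By conditioning on $V_0$, we may take it to be deterministic. All matrices in this section act on $\mathcal V$.

**The recursion in linear form.** Write $\nabla f(V_n)=H_ne_n$, where $H_n=\int_0^1\nabla^2H(v^*+se_n)\,ds$. Put

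$$u_n=G_*^{1/2}e_n,\qquad\Gamma_n=G_*^{1/2}A_nH_nG_*^{-1/2},$$

$$\zeta_1=0,\qquad\zeta_{n+1}=-\tfrac{n+1}n\,G_*^{1/2}A_n\xi_{n+1}\,\mathbf 1_{\{\|A_n\|\le2\|G_*^{-1}\|\}}.$$

The $\zeta_n$ are uniformly bounded martingale differences. The conditional covariance of $\xi_{n+1}$ is $G(V_n)-\nabla f(V_n)\nabla f(V_n)^T$. By Section 3, almost surely, the indicator is eventually $1$ and

$$\Gamma_n\to\Gamma,\qquad\Lambda_n:=\mathbb E[\zeta_n\zeta_n^T\mid\mathcal F_{n-1}]\to I.$$

Thus, almost surely, for all large $n$,

$$u_{n+1}=\Bigl(I-\frac{\Gamma_n}n\Bigr)u_n+\frac{\zeta_{n+1}}{n+1}.\tag{10}$$

So far we have not used $\rho>1/2$.

**An explicit weighted sum.** We will compare $u_n$ with

$$Y_n=\frac1n\sum_{k=1}^n(k/n)^{\Gamma-I}\zeta_k.$$

We claim that

$$\mathbb E|Y_n|^2\le\frac Cn,\qquad|Y_n|^2=O\Bigl(\frac{\log\log n}n\Bigr)\ \text{a.s.},\qquad\sqrt n\,Y_n\Rightarrow\mathcal N\bigl(0,(2\Gamma-I)^{-1}\bigr).\tag{11}$$

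Let $w$ be a unit eigenvector of $\Gamma$, with eigenvalue $\lambda\ge\rho>1/2$. Then $\langle w,Y_n\rangle=n^{-\lambda}M_n$, where $M_n=\sum_{k\le n}k^{\lambda-1}\langle w,\zeta_k\rangle$ satisfies (M1) with $\Sigma_n\le Cn^{2\lambda-1}$. This gives the first claim. For $C'$ large, it also gives

$$\mathbb P\Bigl(\max_{n\le2^j}|M_n|>C'2^{j(\lambda-1/2)}\sqrt{\log j}\Bigr)\le2j^{-2}.$$

The second claim follows by Borel–Cantelli.

The summands of $\sqrt n\,Y_n$ are bounded by $Cn^{1/2-\min(\rho,1)}\to0$. By Toeplitz's lemma, the sum of their conditional covariances satisfies

$$\frac1n\sum_{k=1}^n(k/n)^{\Gamma-I}\Lambda_k(k/n)^{\Gamma-I}\longrightarrow\int_0^1s^{2\Gamma-2I}\,ds=(2\Gamma-I)^{-1}\quad\text{a.s.}$$

So (M2) gives the third claim.

**The comparison.** Let $R_n=u_n-Y_n$. We have

$$Y_{n+1}=\Bigl(\frac n{n+1}\Bigr)^\Gamma Y_n+\frac{\zeta_{n+1}}{n+1},\qquad\Bigl(\frac n{n+1}\Bigr)^\Gamma=I-\frac\Gamma n+O(n^{-2}).$$

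Subtracting from (10) cancels the noise. Almost surely,

$$R_{n+1}=(I-\Gamma_n/n)R_n+o(1/n)\,Y_n.$$

Fix $\theta\in(1/2,\rho)$. Since $\Gamma$ is symmetric, for large $n$ we have

$$\|I-\Gamma_n/n\|\le1-\rho/n+o(1/n)\le\bigl(n/(n+1)\bigr)^\theta.$$

Therefore $(n+1)^\theta|R_{n+1}|\le n^\theta|R_n|+o(1)\,n^{\theta-1}|Y_n|$. Summing, we obtain for each fixed $\delta>0$, almost surely,

$$\sqrt n\,|R_n|\le o(1)+\delta T_n,\qquad\text{where }T_n=n^{1/2-\theta}\sum_{k=1}^{n-1}k^{\theta-1}|Y_k|.\tag{12}$$

By (11), $T_n=O(\sqrt{\log\log n})$ almost surely. This proves the almost sure rate for $V_n$.

Also by (11), $\mathbb ET_n\le C$. Hence $\limsup_n\mathbb P(\sqrt n|R_n|>t)\le C\delta/t$ for all $t,\delta>0$. So $\sqrt nR_n\to0$ in probability, which proves the central limit theorem for $V_n$.

**The matrices and the cost.** By (M1) and Borel–Cantelli, $\|Q_n\|=O(\sqrt{n\log n})$ almost surely. As $\beta<1/2$, (4) and the rate for $V_n$ give $\Delta_n=O(n^{-\beta})$. Both matrix rates follow from (3) and the identity $A_n-G_*^{-1}=A_n(G_*-A_n^{-1})G_*^{-1}$.

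In (9), we have $\sum_{k<n}f_k=O(\log^2n)$ almost surely. Also $\sum_k|e_{k-1}|^2/k<\infty$, so $\sum_k\chi_k/\sqrt k$ converges by (M3). Kronecker's lemma gives $\sum_{k\le n}\chi_k=o(\sqrt n)$. Only the i.i.d. term of (9) remains at scale $n^{-1/2}$, and the classical central limit theorem applies to it. $\square$

This completes the proof of the theorem.

## 6. Why the three corrections are needed

This section is not used above. Let $\mu=\nu$ be uniform on $\{0,1\}$, with quadratic cost and $\varepsilon=1/10$. Identify $\mathcal V$ with $\mathbb R$ through the unit vector $(1,-1)/\sqrt2$. Then

$$g(X,v)=\tfrac1{\sqrt2}\tanh\bigl(5\sqrt2\,v\pm5\bigr),$$

with equally likely signs. Hence

$$v^*=0,\qquad G_*=\tfrac12\tanh^25,\qquad H''(0)=\frac5{\cosh^25},\qquad\rho=\frac{10}{\sinh^25}<0.002.$$

All standing assumptions of [1] hold, since its restriction on $\varepsilon$ is void for uniform $\nu$. So [1, Prop. 3.1] is false.

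### 6.1 The condition on $\rho$

Take $\alpha=0$, $\beta=1/4$ and $V_0=0$. The limiting variance $G_*^{-1}/(2\rho-1)$ asserted in [1, Thm 3.3] is negative. We show further that

$$|e_n|=n^{-\rho+o(1)}\quad\text{with positive probability.}\tag{13}$$

The argument is of the kind used to prove avoidance of traps [14].

Here $\Gamma_k$ is a positive scalar. Let $\Pi_n=\prod_{k=1}^{n-1}\bigl(1-\min(\Gamma_k,1/4)/k\bigr)$. This is $\mathcal F_{n-1}$-measurable, equals $n^{-\rho+o(1)}$ almost surely, and satisfies $1\le\Pi_m/\Pi_k\le C(k/m)^{1/4}$ for $k\ge m$. So the martingale series

$$U_m=\sqrt m\sum_{k>m}\frac{\Pi_m}{\Pi_k}\,\frac{\zeta_k}k$$

converges almost surely and in $L^2$, and $\mathbb E[U_m\mid\mathcal F_m]=0$. By (M1), $\sup_m\mathbb EU_m^4<\infty$. Since $\mathbb E\zeta_k^2\to1$, we have $\liminf\mathbb EU_m^2\ge1$. Hölder's inequality then gives $\liminf\mathbb E|U_m|>0$.

By (10), $u_n/\Pi_n$ has an almost sure limit $\ell$. Suppose that $\ell=0$ almost surely. Then, almost surely, $U_m=-\sqrt m\,u_m$ for all large $m$. Hence

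$$\mathbb E|U_m|=\mathbb E\bigl[|U_m|+\operatorname{sgn}(u_m)U_m\bigr]\le2\,\mathbb E\bigl[|U_m|;\ U_m\ne-\sqrt m\,u_m\bigr]\to0.$$

This contradiction proves (13), which rules out both the almost sure rate and the central limit theorem for $V_n$.

The conclusions for $S_n$ and $W_n$ fail as well. Near $0$, both $f(v)$ and $G_*-G(v)$ are comparable to $v^2$, the latter because $(\tanh^2)''(5)<0$. On the event (13), their Cesàro means along $(V_k)$ are therefore $n^{-2\rho+o(1)}$. Since $\|Q_n\|+\|D_n\|=O(n^{1-\beta})$, the error $\|S_n/n-G_*\|$ is not $O(n^{-\beta})$ there. The first two terms of (9) are $O(n^{-1/2})$ in $L^2$ by the lemma, so $\sqrt n(W_n-W)$ is not tight.

### 6.2 The moment of $V_0$

Keep the same example and take $\alpha>0$. If $|v|\ge1$, then $|g(X,v)|\ge1/2$. So, as long as the iterates stay outside $(-1,1)$, we have $A_k^{-1}\ge\widehat G_k\ge1/4$. By (2), the distance travelled by time $n$ is then at most $C_1n^\alpha$, for some $C_1\ge1$.

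By induction, $|V_0|\ge2C_1n^\alpha$ implies $|V_k|\ge C_1n^\alpha$ for all $k\le n$. Choose $\mathbb P(|V_0|\ge t)=t^{-q}$ for $t\ge1$, with $2<q<1+1/\alpha$. Then $V_0$ has all moments of order less than $q$, but

$$n^{1-\alpha}\,\mathbb E|e_n|^2\ge c\,n^{1+\alpha-q\alpha}\to\infty.$$

So no moment of order below $1+1/\alpha$ suffices in (b).

### 6.3 The projections

In every instance of the problem, the unit vector $w=\mathbf 1/\sqrt J$ satisfies $w^TS_nw=w^TD_nw\le Cn^{1-\beta}$. By Cauchy–Schwarz, $w^T(nS_n^{-1})w\ge cn^\beta$. Thus $nS_n^{-1}$ diverges, and only its projected version can converge.
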